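\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\sO}{\mathcal O}
\newcommand{\sX}{\mathcal X}
\newcommand{\sG}{\mathcal G}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\n}{{\underline n}}
\newcommand{\sep}{\mathrm{sep}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
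\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\fil}{fil}
\DeclareMathOperator{\Ev}{Ev}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\rsw}{rsw}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\length}{length}

\begin{document}
\title[Evaluation and Kato filtrations in all degrees]{Evaluation and Kato filtrations in all degrees over henselian discrete valuation fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\emph{Abstract.}
Let $X$ be a variety with a regular model over a henselian discrete valuation field of any characteristic, whose residue field has characteristic $p$ and $p$-rank $c$. We show that Kato's filtration on $H^q(X,\Q/\Z(q-1))$ bounds the precision needed to evaluate a class at points, and that its non-logarithmic version does so modulo unramified classes. We determine both evaluation filtrations exactly in the optimal range $q\ge c+2$, and recover Kato's filtrations from values of symbols in lower degrees. The special fiber is arbitrary, and the results extend to normal models. This generalizes theorems of Bright--Newton and Krishna--Majumder on Brauer groups over local fields.
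\end{quote}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}
A cohomology class on a variety over a valued field can be studied through its ramification along the special fiber of a model, or through its values at points. For Brauer classes over local fields, the two are related by theorems of Bright--Newton and Krishna--Majumder. We establish this relation in every cohomological degree and for every residue field of positive characteristic. In this generality Kato's original logarithmic filtration also acquires a description by values. This section gives the background and the statements.

\subsection{The Bright--Newton theorem and its extensions}
Let $k$ be a henselian discrete valuation field (hdvf) of any characteristic, with uniformizer $\pi$ and excellent ring of integers $\sO_k$. Suppose that its residue field $\F$ has characteristic $p>0$, and let $c\le\infty$ be the $p$-rank of $\F$. Let $\sX$ be a regular, separated, faithfully flat $\sO_k$-scheme of finite type, with generic fiber $X$. Write the special fiber as a divisor $\sum_{i=1}^r e_iY_i$ and put $Y=\sum_iY_i$. We impose no condition on $Y$.

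For $q\ge1$, put $H^q(X)=H^q_{\text{\'et}}(X,\Q/\Z(q-1))$. Let $K_i$ be the fraction field of the henselization of $\sX$ at the generic point of $Y_i$, and let $\chi_i\in H^q(K_i)$ be the restriction of a class $\chi\in H^q(X)$. The group $H^q(K_i)$ carries Kato's filtration $\fil_n$ and its non-logarithmic version $\fil'_n$, with $\fil_n\subset\fil'_n\subset\fil_{n+1}$ (see \S\ref{sec:rsw}). For $\n=(n_1,\dots,n_r)$ with $n_i\ge0$, put
\[
\fil_\n H^q(X)=\{\chi\mid \chi_i\in\fil_{n_i}\ \forall\, i\},\qquad
\fil'_\n H^q(X)=\{\chi\mid \chi_i\in\fil'_{n_i}\ \forall\, i\}.
\]

Suppose for a moment that $\F$ is finite and $q=2$. For $p$-adic $k$ and smooth $\sX$, Bright--Newton \cite[Thm.~A]{BN} proved that a Brauer class lies in $\fil'_n$ exactly when its values at points depend only on their reductions modulo $\pi^{n+1}$. Krishna--Majumder \cite[Thm.~1.1]{KM} proved the corresponding theorem when $k$ has characteristic $p$ and $Y$ is a simple normal crossing divisor. They use points whose closures are regular and avoid the singularities of $Y$, and they expect the normal crossing hypothesis to be unnecessary \cite[Rem.~1.2(4)]{KM}.

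We return to the general setting. Call an extension $k'/k$ of hdvfs \emph{admissible} if $\sO_{k'}$ is excellent, $\pi$ is a uniformizer of $k'$, and the residue extension is separable (not necessarily algebraic). A \emph{point of $\sX$ over $k'$} is an $\sO_k$-morphism $P\colon\Spec\sO_L\to\sX$, where $L/k'$ is a finite extension. The value of $\chi$ at $P$ is
\[
\ev_\chi(P)=\Cor_{L/k'}(P^*\chi)\in H^q(k').
\]
Put $D=\sum_i(n_i+1)Y_i$. Two points $P,Q$ over $k'$ are \emph{congruent modulo $D$} if $P^*D$ and $Q^*D$ are isomorphic as schemes over $\sX\otimes\sO_{k'}$. A class in $H^q(k')$ is \emph{unramified} if it is the canonical lift of a class of the residue field. We define two evaluation filtrations by
\begin{align*}
\Ev_\n H^q(X)&=\{\chi\mid \ev_\chi(P)=\ev_\chi(Q)\},\\
\Ev'_\n H^q(X)&=\{\chi\mid \ev_\chi(P)-\ev_\chi(Q)\text{ is unramified}\},
\end{align*}
where the conditions are imposed for all admissible $k'$ and all points $P,Q$ over $k'$ that are congruent modulo $D$. Our main result is the following.

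\begin{thm}\label{thm:main}
Let $q\ge1$.
\begin{enumerate}
\item We have $\fil'_\n H^q(X)\subset\Ev'_\n H^q(X)$, with equality if $q\ge c+2$.
\item We have
\[
\{\chi\in\fil'_\n H^q(X)\mid \chi_i\in\fil_{n_i}\text{ whenever }p\nmid e_i\}\subset\Ev_\n H^q(X),
\]
with equality if $q\ge c+2$. In particular, $\fil_\n H^q(X)=\Ev_\n H^q(X)$ if $q\ge c+2$ and all $e_i$ are prime to $p$.
\item Suppose $q\le c+1<\infty$ and put $s=c+2-q$. Then $\chi$ lies in the left side of \textup{(1)}, resp.\ \textup{(2)}, if and only if the symbol $\{\chi,x_1,\dots,x_s\}$ lies in $\Ev'_\n$, resp.\ $\Ev_\n$, for the model $\sX\times\G_m^s$ with coordinates $x_1,\dots,x_s$.
\end{enumerate}
\end{thm}

\begin{remk}
(1) If $\F$ is perfect, the equalities hold for all $q\ge2$. The bound $q\ge c+2$ is optimal for every $k$ (Example~\ref{ex:range}). If $c=\infty$, we prove only the inclusions.

(2) The points may be ramified, may have singular image in $\sX$, and may specialize to any point of $Y$.

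(3) The theorem explains why the non-logarithmic filtration occurs in \cite{BN} and \cite{KM}. A local field has no nonzero unramified Brauer class, so its points see only $\Ev'$. Once imperfect residue fields are allowed, the logarithmic filtration becomes visible.

(4) There are related results in special cases. Yamazaki \cite{Ya} treated Brauer groups of curves. De Vries \cite{dV} treated Brauer classes of order prime to $p$ on regular models with arbitrary boundary. For smooth varieties over a perfect field with normal crossing boundary, R\"ulling--Saito \cite{RS} characterized the motivic ramification filtration of a reciprocity sheaf by the dilatations of Abbes--Saito. Their method uses the smoothness of the dilatation, which can fail for regular models in mixed characteristic.
\end{remk}

\subsection{Higher local fields}
Suppose that $k$ is complete and $\F=\F_0((t_1))\cdots((t_c))$ with $\F_0$ finite. Then $H^{c+2}(k)\cong\Q/\Z$, and this group has no nonzero unramified class \cite{Ka80}. In this case no extension of the base field is needed. Call a point \emph{transversal} if it is a closed immersion which meets $Y$ with multiplicity one at a regular point of $\sX$ and of $Y$.

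\begin{cor}\label{cor:higher}
For $k$ as above and $\chi\in H^{c+2}(X)$, the following are equivalent.
\begin{enumerate}
\item $\chi\in\fil'_\n H^{c+2}(X)$.
\item $\ev_\chi(P)=\ev_\chi(Q)$ in $\Q/\Z$ for all points $P,Q$ over $k$ congruent modulo $D$.
\item The same holds for transversal points $P,Q$ over $k$.
\end{enumerate}
\end{cor}

The map $H^2(X)\to\Br(X)$ is onto, and its kernel dies on every field. So the case $c=0$ contains items (1) and (2) of \cite[Thm.~1.1]{KM}, now in any characteristic and without the normal crossing hypothesis. The other two items of that theorem concern the residues of tame classes, and we do not consider them here.

\subsection{Evaluation without corestriction}
Corestriction loses information. For two points with the same field of definition it can be omitted. We write $v_P(D)$ for the length of $P^*D$.

\begin{thm}\label{thm:same}
Let $q\ge1$ and $\chi\in\fil'_\n H^q(X)$. Let $L$ be finite over an admissible extension of $k$, and let $P,Q\in\sX(\sO_L)$ satisfy $v_P(D)=v_Q(D)=N$. If $P$ and $Q$ agree modulo $\fm_L^N$, then $P^*\chi-Q^*\chi\in H^q(L)$ is unramified. If they agree modulo $\fm_L^{N+1}$, then $P^*\chi=Q^*\chi$.
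\end{thm}

For smooth models we obtain a statement in the form of Bright--Newton.

\begin{thm}\label{thm:smooth}
Let $\sX$ be smooth over $\sO_k$, let $q\ge c+2$, and let $\n=(n,\dots,n)$. Then $\chi\in\fil_\n H^q(X)$ if and only if, for every admissible $k'$, the map
\[
\sX(\sO_{k'})\to H^q(k'),\qquad P\mapsto P^*\chi,
\]
factors through $\sX(\sO_{k'}/\pi^{n+1})$. The same holds for $\fil'_\n H^q(X)$ if $H^q(k')$ is replaced by its quotient by the unramified classes.
\end{thm}

\subsection{Singular models}\label{sec:sing}
Regular proper models are not known to exist in general, so it is useful to allow $\sX$ to be only normal, with $X$ regular. We then regard $D$ as the closed subscheme with ideal $\sO_\sX(-D)$.

Lift a point $P$ over $k'$ to a closed immersion of $\Spec\sO_L$ into an affine space over $\sX\otimes\sO_{k'}$. Let $\delta(P)$ be the length of the torsion submodule of its conormal module. Adding a coordinate adds a free summand to this module, so $\delta(P)$ does not depend on the lift. It is an absolute version of N\'eron's defect of smoothness \cite[\S3.3]{BLR}, and it is zero if $P$ specializes to a regular point of $\sX$.

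We now call $P$ and $Q$ congruent modulo $D$ if $v_P(D)=v_Q(D)$ and their truncations of length $v_P(D)+\delta(P)$ are isomorphic over $\sX\otimes\sO_{k'}$.

\begin{thm}\label{thm:normal}
With this definition, Theorem~\ref{thm:main} and Corollary~\ref{cor:higher} hold for normal $\sX$ with regular generic fiber. Theorem~\ref{thm:same} holds with the exponents $N+\delta(P)$ and $N+\delta(P)+1$.
\end{thm}

The term $\delta(P)$ cannot be decreased (Example~\ref{ex:defect}).

\subsection{Outline of proofs}
As in \cite[\S8]{KM}, we join two congruent points by a chain of relative curves, and on each of them we apply a reciprocity law to a symbol $\{\chi,t'/t\}$. The law used there is the Kato complex. Its residue maps exist only in the top degree allowed by the $p$-rank, where every class is tame.

Our main new ingredient is a replacement that works in all degrees, Theorem~\ref{thm:residue}. It says that if a class on a local relative curve is tame at the horizontal primes and unramified at the vertical ones, then the sum of its horizontal residues is unramified. We prove it by pushing the class to a disc, making its reduction tame by a further push-forward, and gluing it to a class on $\PP^1$. The gluing is in the spirit of the patching in \cite{HHK}.

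We choose the relative curves in general position, so that the ramification of $\chi$ matters only on a dense open subset of $Y$. This removes all hypotheses on $Y$. Singularities of $\sX$ are handled by linking the two points to a common residual curve.

For the reverse inclusion, we enlarge the residue field until $q$ is the top degree and then use the Kato complex. The test symbols are modeled on those of \cite[\S7]{Ka89} and \cite[\S5]{KM}. The use of a second direction when the logarithmic part of the refined Swan conductor vanishes parallels \cite[Thm.~B(2)]{BN}. The statements about exact values follow by multiplying with a uniformizer, which raises the degree by one.

Section~\ref{sec:kato} recalls Kato's filtration, and \S\ref{sec:residue} proves the residue theorem. In \S\ref{sec:bounded} we compare the values at congruent points. Theorem~\ref{thm:main} and Corollary~\ref{cor:higher} are proved in \S\ref{sec:KEF}, and Theorems~\ref{thm:same} and~\ref{thm:smooth} in \S\ref{sec:BN}. All proofs are written for normal $\sX$ with regular generic fiber, so they also prove Theorem~\ref{thm:normal}.

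\subsection{Notation}
For a regular scheme $U$ over a field, $H^q(U)$ is the direct limit over $\nu$ of $H^q_{\text{\'et}}(U,\Z/\nu(q-1))$. In characteristic $p$, $\Z/p^m(j)$ means $W_m\Omega^j_{\log}[-j]$. The cup product of $\chi$ with units $a_1,\dots,a_s$ is written $\{\chi,a_1,\dots,a_s\}$.

Differentials are absolute. For a field $F$ of characteristic $p$, we write $\omega\mapsto[\omega]$ for the surjection $\Omega^{q-1}_F\to H^q(F)[p]$. Thus $[a]$ is an Artin--Schreier character, and $[a\dlog y_1\wedge\dots\wedge\dlog y_j]=\{[a],y_1,\dots,y_j\}$. We abbreviate such a wedge product to $\dlog y$.

For an hdvf $K$, we let $K_{(j)}$ be the henselization of $K(T_1,\dots,T_j)$ for the Gauss valuation. The \emph{center} of a homomorphism $B\to\sO_K$ is the inverse image of $\fm_K$.

If $k'/k$ is admissible, then $\sO_k\to\sO_{k'}$ is formally smooth, hence regular \cite{An}. Base change to $\sO_{k'}$ therefore preserves regularity and normality.

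\section{Kato's filtration for discrete valuation fields}\label{sec:kato}
In this section, $K$ is an hdvf with uniformizer $\varpi$, valuation $v$ and residue field $F$. We recall what we need from \cite{Ka89}. See also \cite[\S2]{BN} and \cite[\S2]{KM}.

\subsection{Tame classes}
The canonical lifting $\iota\colon H^q(F)\to H^q(K)$ is functorial in $K$ and satisfies $\{\iota a,u\}=\iota\{a,\bar u\}$ for units $u$. If $\sO_K$ contains a field and $\chi\in H^q(\sO_K)$, then $\chi_K=\iota(\chi_F)$.

The map $(a,b)\mapsto\iota a+\{\iota b,\varpi\}$ from $H^q(F)\oplus H^{q-1}(F)$ to $H^q(K)$ is injective. A class in its image is called \emph{tame}, and $\partial(\iota a+\{\iota b,\varpi\})=b$ is its \emph{residue}. A class is unramified if it is tame with residue zero, and \emph{ramified} otherwise. Every class is tame if $F$ has characteristic zero or has $p$-rank at most $q-2$ \cite[Prop.~6.1]{Ka89}. Since $\partial\{\iota a,g\}=v(g)a$, we have
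\begin{equation}\label{eq:zero}
\psi=0\iff\psi\text{ and }\{\psi,\varpi\}\text{ are unramified.}
\end{equation}

\subsection{The refined Swan conductor}\label{sec:rsw}
Let $F$ have characteristic $p$. In this subsection, $M$ runs over the hdvf extensions of $K$ in which $\varpi$ is a uniformizer, and $z$ runs over $\sO_M$.

A class $\chi$ lies in $\fil_nH^q(K)$ if $\{\chi_M,1+\varpi^{n+1}z\}=0$ for all $M$ and $z$. This filtration is exhaustive, and $\fil_0$ is the group of tame classes \cite[Lem.~2.2, Props.~6.1, 6.3]{Ka89}. The Swan conductor of $\chi$ is the least $n\ge0$ with $\chi\in\fil_n$.

For $n\ge1$, Kato \cite[\S5]{Ka89} constructs a homomorphism $\rsw_n\colon\fil_nH^q(K)\to\Omega^q_F\oplus\Omega^{q-1}_F$ with kernel $\fil_{n-1}$, such that $\rsw_n(\chi)=(\alpha,\beta)$ satisfies
\begin{equation}\label{eq:rsw}
\{\chi_M,1+\varpi^nz\}=\iota[\bar z\alpha]+\{\iota[\bar z\beta],\varpi\}
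\end{equation}
for all $M$ and $z$. We also use that
\begin{equation}\label{eq:T}
[T\omega]\ne0\text{ in }H^{j+1}(F(T))\quad\text{for every nonzero }\omega\in\Omega^j_F.
\end{equation}
Indeed, this class has Swan conductor one at infinity \cite[Thm.~3.2]{Ka89}. It follows that \eqref{eq:rsw} determines $(\alpha,\beta)$, and that $\rsw_n$ commutes with the extensions $M/K$.

The group $\fil'_nH^q(K)$ consists of the $\chi\in\fil_{n+1}$ for which $\rsw_{n+1}(\chi)$ has the form $(\alpha,0)$.

\begin{lem}\label{lem:prime}
Let $\chi\in\fil'_nH^q(K)$.
\begin{enumerate}
\item If $n=0$, then $\chi\in\fil_0$.
\item For $g\in K^\times$, we have $\{\chi,g\}\in\fil'_n$ if and only if $p\mid v(g)$ or $\chi\in\fil_n$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\rsw_{n+1}(\chi)=(\alpha,0)$. If $n=0$, then over $K_{(1)}$ we have
\[
0=\{\chi,1+\varpi T,-\varpi T\}=\{\iota[T\alpha],-\varpi T\}.
\]
Taking the residue gives $[T\alpha]=0$, so $\alpha=0$.

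For (2), the class $\{\chi,g\}$ lies in $\fil_{n+1}$, and $\{\chi,g,1+\varpi^{n+1}z\}=-\{\iota[\bar z\alpha],g\}$. So the second component of its refined Swan conductor is $-v(g)\alpha$.
\end{proof}

The identity used in the next proof is that of \cite[\S4]{BK}.

\begin{lem}\label{lem:steinberg}
Let $n\ge2$, and suppose that $\{\chi,1+\varpi^nz\}=\iota[\bar z\alpha]$ for all $z\in\sO_K$. For $a,b\in\sO_K^\times$, the class $\{\chi,1+\varpi^{n-1}a,1+\varpi b\}$ is tame with residue $[\bar a\bar b\alpha]$.
\end{lem}
\begin{proof}
Put $x=\varpi b$, $y=\varpi^{n-1}a$, $w=-x(1+y)$ and $h=1+xy/(1+x)$. Then $1-w=(1+x)h$. The relations $\{1-w,w\}=\{1+x,-x\}=0$ give $\{1+y,1+x\}=\{h,w\}$. Now $\{\chi,h\}=\iota[\bar a\bar b\alpha]$ and $w$ is a uniformizer.
\end{proof}

\subsection{Corestriction}
The corestriction $\Cor\colon H^q(E')\to H^q(E)$ is defined for every finite extension $E'/E$ of fields \cite{Ka80,Ka86}. In characteristic $p$, its $p$-part is induced by the norm of Milnor $K$-theory through the identification
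\[
H^q(E')[p^m]=H^1\bigl(\Gal(E^\sep/E),K^M_{q-1}(E'\otimes_EE^\sep)/p^m\bigr)
\]
of Bloch--Gabber--Kato \cite[\S2]{BK}. It is transitive, satisfies the projection formula, and commutes with separable base change.

\begin{lem}\label{lem:cor}
\begin{enumerate}
\item Let $L/K$ be a finite extension with $\sO_L$ finite over $\sO_K$. Then $\Cor_{L/K}$ maps tame classes to tame classes and commutes with $\partial$.
\item Let $E'/E$ be a finite extension of fields of characteristic $p$ and finite $p$-rank $j$. Then $\Cor\colon H^{j+1}(E')[p]\to H^{j+1}(E)[p]$ is onto.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) is standard for torsion prime to the residue characteristic. It is also standard for unramified extensions, where $\Cor$ commutes with $\iota$. So consider the $p$-part when the residue extension is purely inseparable. The tame classes of $L$ are then generated by the $\{\iota\psi,a\}$ with $\psi\in H^1(F)$ and $a\in K^M_{q-1}(L)$. The claim follows from the projection formula and the compatibility of the norm with the tame symbol.

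For (2), let $y_1,\dots,y_j$ be a $p$-basis of $E$. Every class in $H^{j+1}(E)[p]$ has the form $\{[a],y_1,\dots,y_j\}$. If $E'/E$ is separable, write $a$ as a trace. If $E'/E$ is inseparable of degree $p$, we may assume $E'=E(y_1^{1/p})$, and then $y_1$ is a norm. The general case follows by transitivity.
\end{proof}

\section{A residue theorem for relative curves}\label{sec:residue}
We first record Weil reciprocity in the form that we need (compare \cite{Iz}), and then prove a local analogue over $\sO_k$. Throughout this section, $q\ge1$. A class on a field is called tame or unramified at a discrete valuation if it is so over the henselization.

\begin{lem}\label{lem:weil}
If $\omega\in H^{q+1}(k(x))$ is tame at every closed point $y$ of $\PP^1_k$, then $\sum_y\Cor_{k(y)/k}\partial_y\omega=0$.
\end{lem}
\begin{proof}
This is classical for torsion prime to the characteristic of $k$ \cite[Ch.~6]{GS}. So let $k$ have characteristic $p$ and let $\omega\in H^1(k(x),W_m\Omega^q_{\log})$.

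The closed points of $\PP^1_{k^\sep}$ have separably closed residue fields. Being tame, $\omega$ therefore vanishes in the henselization of $k^\sep(x)$ at each of them. By the localization sequence, its restriction to $k^\sep(x)$ comes from $H^1(\PP^1_{k^\sep},W_m\Omega^q_{\log})$. By the projective bundle formula \cite[Ch.~I]{Gr}, which passes to limits of smooth $\F_p$-schemes, this group is $H^0(k^\sep,W_m\Omega^{q-1}_{\log})\cup c_1(\sO(1))$. It thus dies at the generic point.

Hence $\omega$ is inflated from $H^1(\Gal(k^\sep/k),K^M_q(k^\sep(x))/p^m)$. On this group, the maps $\Cor\circ\,\partial_y$ are induced by tame symbols followed by norms. Their sum is zero by Weil reciprocity in Milnor $K$-theory \cite[Ch.~7]{GS}.
\end{proof}

Let $A$ be the henselization of $\sO_k[x]$ at $(\pi,x)$, and let $S$ be a normal domain which contains $A$ and is finite over it. A height one prime $v$ of $S$ is \emph{vertical} if it contains $\pi$, and \emph{horizontal} otherwise. The residue field $k(v)$ of a horizontal prime is finite over $k$.

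\begin{thm}\label{thm:residue}
Let $\omega\in H^{q+1}(\Frac S)$ be tame at all horizontal primes and unramified at all vertical primes. Then
\[
\rho(\omega)=\sum_{v\text{ horizontal}}\Cor_{k(v)/k}\partial_v\omega\in H^q(k)
\]
is unramified. The sum is finite.
\end{thm}
\begin{proof}
The class $\omega$ extends to a dense open subset of $\Spec S[1/\pi]$, so the sum is finite.

\emph{Step 1: reduction to $S=A$.} Put $E=\Frac A$. Corestriction commutes with henselization. By Lemma~\ref{lem:cor}(1), the class $\Cor_{\Frac S/E}\omega$ therefore satisfies the hypotheses and has the same $\rho$. So we may assume $S=A$. Let $E_\pi$ be the henselization of $E$ at $\pi$. Its residue field $F=\Frac(A/\pi)$ is the henselization of $\F(x)$ at $x=0$. Write $\omega_{E_\pi}=\iota(\bar\omega)$ with $\bar\omega\in H^{q+1}(F)$.

\emph{Step 2: reduction to tame $\bar\omega$.} Choose $m$ prime to $p$ with $\bar\omega\in\fil_{m-1}H^{q+1}(F)$. Let $A_0\subset A$ be the analogue of $A$ for the variable $x^m$, and put $F_0=\Frac(A_0/\pi)$. Apply Step 1 to $A/A_0$. This extension is unramified at $\pi$, so $\bar\omega$ is replaced by $\Cor_{F/F_0}\bar\omega$.

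Let $M/F_0$ be an extension of hdvfs in which $x^m$ is a uniformizer. Then $M\otimes_{F_0}F$ is an hdvf with uniformizer $x$, and for $z\in\sO_M$ we get
\[
\{(\Cor\bar\omega)_M,1+x^mz\}=\Cor\{\bar\omega_{M\otimes F},1+x^mz\}=0.
\]
So $\Cor\bar\omega$ is tame. After renaming, we may assume that $\bar\omega=a+\{b,x\}$ with $a\in H^{q+1}(\F)$ and $b\in H^q(\F)$.

\emph{Step 3: reduction to $\omega_{E_\pi}=0$.} Lift $a$ and $b$ canonically to $k$, and put $\omega_0=\iota a+\{\iota b,x\}$. This class is tame at all horizontal primes, it agrees with $\omega$ over $E_\pi$, and $\rho(\omega_0)=\iota b$ is unramified. It therefore suffices to show that $\omega_{E_\pi}=0$ implies $\rho(\omega)=0$.

\emph{Step 4: gluing.} A closed point of $\A^1_k$ with $|x|<1$ has closure finite over $\sO_k$, hence henselian local. So these points correspond bijectively to the horizontal primes of $A$, with the same residue fields and the same henselizations.

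Choose a finite set $\Sigma$ of such points and an integer $\nu$ with the following properties. If $W=\PP^1_k\setminus\Sigma$ and $W_A=W\times_{\PP^1_{\sO_k}}\Spec A$, then $\omega$ comes from a class in $H^{q+1}(W_A,\Z/\nu(q))$, and this class dies in $H^{q+1}(E_\pi,\Z/\nu(q))$.

Let $j\colon W\to\PP^1_{\sO_k}$ and $i\colon\PP^1_\F\to\PP^1_{\sO_k}$ be the inclusions, and put $\sG=i^*Rj_*\Z/\nu(q)$. There are isomorphisms, compatible with restriction,
\begin{gather*}
H^*(W,\Z/\nu(q))\cong H^*(\PP^1_\F,\sG),\\
H^*(W_A,\Z/\nu(q))\cong H^*(A/\pi,\sG),\qquad H^*(E_\pi,\Z/\nu(q))\cong H^*(F,\sG).
\end{gather*}
The first is proper base change. The other two hold because the cohomology of a henselian local ring is that of its closed point.

Our class on $\Spec A/\pi$ vanishes at the generic point, so it comes from the cohomology with support in the closed point $0$. By excision, $H^{q+1}_0(A/\pi,\sG)=H^{q+1}_0(\PP^1_\F,\sG)$, and the latter maps to $H^{q+1}(\PP^1_\F,\sG)$. We obtain a class $\omega'\in H^{q+1}(W,\Z/\nu(q))$ whose restriction to $W_A$ is $\omega$. At the points of $\Sigma$, the class $\omega'$ is tame with the same residues as $\omega$. At all other points it is unramified. Lemma~\ref{lem:weil} gives $\rho(\omega)=0$.
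\end{proof}

\section{Specialization of the refined Swan conductor}\label{sec:bounded}
In this section, we spread \eqref{eq:rsw} over a dense open subset of $Y$. We then combine this with Theorem~\ref{thm:residue} to compare values at congruent points.

\subsection{Spreading out}
\begin{lem}\label{lem:spread}
Let $\chi\in H^q(X)$, and let $\xi$ be the generic point of $Y_i$. Suppose that $\chi_i\in\fil_n$ with $n\ge1$, and let $\rsw_n(\chi_i)=(\alpha,\beta)$ for a uniformizer $\varpi\in\sO_{\sX,\xi}$. Then $\xi$ has an affine neighborhood $\Spec B$ with the following properties.

The element $\varpi\in B$ defines both $Y$ and $Y_i$ there, and $\alpha,\beta$ come from forms on $\bar B=B/\varpi$. If $M$ is an hdvf with infinite residue field and $\phi\colon B\to\sO_M$ satisfies $0\ne\phi(\varpi)\in\fm_M$, then for all $z\in\sO_M$,
\begin{equation}\label{eq:spread}
\{\phi^*\chi,1+\phi(\varpi)^nz\}=\iota[\bar z\phi^*\alpha]+\{\iota[\bar z\phi^*\beta],\phi(\varpi)\}.
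\end{equation}
\end{lem}
\begin{proof}
After shrinking $B$, write $\alpha=\sum_j\bar a_j\dlog\bar x_j$ and $\beta=\sum_l\bar b_l\dlog\bar y_l$. Here $a_j,b_l\in B$, and $x_j,y_l$ are tuples of units of $B$. Over $(K_i)_{(1)}$, formula \eqref{eq:rsw} reads
\[
\{\chi,1+\varpi^nT\}=\sum_j\{\theta_j,x_j\}+\sum_l\{\theta'_l,y_l,\varpi\},
\]
where $\theta_j$ and $\theta'_l$ are the unramified characters lifting $[T\bar a_j]$ and $[T\bar b_l]$.

The ring of integers of this field is the henselization of $B[T]$ at the prime $(\varpi)$. \'Etale cohomology commutes with the corresponding limit. So there is an \'etale $B[T]$-algebra $C$ such that
\begin{itemize}
\item $\Spec C/\varpi$ is a nonempty open subscheme of $\A^1_{\bar B}$;
\item $1+\varpi^nT$ is a unit in $C$, and the characters are defined over $C$ and have the stated reductions;
\item the identity above holds in $H^{q+1}(C[1/\varpi])$.
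\end{itemize}
Shrink $B$ so that $\Spec C/\varpi\to\Spec\bar B$ is onto.

Fix $\phi$. For $\bar z$ outside a finite set, the map $B[T]\to\sO_M$ with $T\mapsto z$ extends to $C$ by Hensel's lemma, and \eqref{eq:spread} follows by pull-back. For arbitrary $z$, we can write
\[
1+\phi(\varpi)^nz=(1+\phi(\varpi)^nz_1)(1+\phi(\varpi)^nz_2)
\]
with $\bar z_1$ and $\bar z_2=\bar z-\bar z_1$ both outside that finite set. Adding the identities for $z_1$ and $z_2$ finishes the proof.
\end{proof}

\begin{defn}\label{def:bounded}
Let $B$ be a Noetherian $\sO_k$-algebra, and let $f\in B$ be a nonzerodivisor such that $B[1/f]$ is a regular $k$-algebra. A class $\chi\in H^q(B[1/f])$ is \emph{bounded by $f$} if there is a closed subset $Z\subset V(f)$, of codimension at least two in $\Spec B$, with the following property. For every hdvf $M$ with infinite residue field, every $\phi\colon B\to\sO_M$ with $\phi(f)\ne0$ and center in $V(f)\setminus Z$, and every $z\in\sO_M$, the class $\{\phi^*\chi,1+\phi(f)z\}$ is unramified.
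\end{defn}

\begin{lem}\label{lem:bounded}
\begin{enumerate}
\item Let $\chi\in\fil'_\n H^q(X)$, let $\Spec B\subset\sX$ be open, and let $f\in B$ be a nonzerodivisor in the ideal of $D$. Then $\chi$ is bounded by $f$.
\item Being bounded by $f$ is preserved by pull-back along regular homomorphisms $B\to B'$, and by cup product with units of $B$.
\item If $\chi$ is bounded by $f$, then the class $\{\chi,s\}$ is bounded by $fs$ on the polynomial ring $B[s]$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), apply Lemma~\ref{lem:spread} to each $Y_i$, with $n=n_i+1$ and $\beta=0$. Let $Z$ be the part of $Y\cap\Spec B$ outside the resulting neighborhoods. If the center lies in $Y\setminus Z$, use \eqref{eq:spread}. If it lies in $X$, then $\phi^*\chi$ is unramified and the symbol is zero.

Part (2) is clear, since flat pull-back does not decrease the codimension of $Z$.

For (3), take the closed set $(Z\times\A^1)\cup V(f,s)$. At a center in $V(fs)$ outside this set, either $s$ is a unit and we apply the hypothesis, or $f$ is a unit and $\{\phi^*\chi,1+\phi(fs)z\}=0$.
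\end{proof}

\subsection{Congruent points}
In this subsection, $B$ is a normal flat $\sO_k$-algebra of finite type, and $\chi\in H^q(B[1/f])$ is bounded by $f$.

Let $R$ be the henselization of a polynomial ring over $B$ at a closed point of its special fiber. It is an excellent normal local domain. Let $\fm$ be its maximal ideal and $d+1$ its dimension. The class $\chi$ is bounded by $f$ on $R$, and we fix a closed set $Z\subset\Spec R$ as in Definition~\ref{def:bounded}.

If $\fr$ is a prime with $\dim R/\fr=1$ and $f\notin\fr$, then $k(\fr)$ is finite over $k$. We put $\langle\chi,[\fr]\rangle=\Cor_{k(\fr)/k}(\chi|_{k(\fr)})$ and extend linearly. If $t=(t_1,\dots,t_d)$ and $(t,f)$ is $\fm$-primary, we put
\[
[t]=\sum_\fr\length\bigl(R_\fr/(t)\bigr)\,[\fr],
\]
where the sum runs over these primes $\fr$. We say that $t$ is in \emph{general position} if moreover $Z\cap V(t_i:i\ne l)\subset\{\fm\}$ for every $l$.

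\begin{lem}\label{lem:ci}
If $t$ is in general position and $t'_i\equiv t_i\bmod f$ for all $i$, then $\langle\chi,[t']-[t]\rangle$ is unramified.
\end{lem}
\begin{proof}
General position depends only on $t$ modulo $f$. So we may change one entry at a time and assume that $t'_i=t_i$ for $i\ne l$. Let $J=(t_i:i\ne l)$ and $g=t'_l/t_l$.

Each minimal prime $\fs$ of $J$ satisfies $\dim R/\fs=2$ and contains none of $f,t_l,t'_l$. For $\fr\supset J$ as above, $R_\fr$ is regular, so $R_\fr/J$ is Cohen--Macaulay of dimension one. By \cite[Lem.~A.2.7]{Fu},
\[
[t']-[t]=\sum_\fs\length(R_\fs/J)\sum_{\fr\supset\fs,\ f\notin\fr}\ord_{\fr/\fs}(g)\,[\fr].
\]

Fix $\fs$ and let $S$ be the normalization of $R/\fs$. We have $\pi\notin\fs$, because $f$ vanishes on $V(\pi)$. Choose $x\in\fm$ such that $(\pi,x)$ is a system of parameters of $R/\fs$. By Zariski's main theorem and excellence, $S$ is finite over the ring $A$ of \S\ref{sec:residue}. Consider $\omega=\{\chi,g\}\in H^{q+1}(\Frac S)$, and let $v$ be a height one prime of $S$, lying over $\fr$.

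If $f\in\fr$, then general position gives $\fr\notin Z$ and $t_l\notin\fr$. So $g\in1+fS_v$. Since $k(v)$ is infinite, $\omega$ is unramified at $v$. This case includes all vertical primes.

If $f\notin\fr$, then $\omega$ is tame at $v$, with residue $v(g)\chi|_{k(v)}$.

Since $\ord_{\fr/\fs}(g)=\sum_{v\mid\fr}[k(v):k(\fr)]\,v(g)$, the pairing of $\chi$ with the inner sum above is $\rho(\omega)$. It is unramified by Theorem~\ref{thm:residue}.
\end{proof}

\begin{prop}\label{prop:key}
Let $P\colon B\to\sO_L$ and $Q\colon B\to\sO_{L'}$ be points over $k$ with $v_P(f)=v_Q(f)=N<\infty$, and put $\delta=\delta(P)$. Suppose that $\sO_L/\fm_L^{N+\delta}$ and $\sO_{L'}/\fm_{L'}^{N+\delta}$ are isomorphic $B$-algebras. Then $\ev_\chi(P)-\ev_\chi(Q)$ is unramified.
\end{prop}
\begin{proof}
Note that $N\ge1$. Identify the two quotients and call them $\Lambda$. The ring $\sO_L\times_\Lambda\sO_{L'}$ is local and finite over $B$, so it is a quotient of a ring $R$ as above. Let $\fp$ and $\fq$ be the kernels of $R\to\sO_L$ and $R\to\sO_{L'}$. We must show that $\langle\chi,[\fp]-[\fq]\rangle$ is unramified. If $d=0$, then $\fp=\fq$, so assume $d\ge1$.

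\emph{Step 1: choice of $t$.} Since $R_\fp$ is regular, the $\sO_L$-module $\fp/\fp^2$ has rank $d$. Choose $t_1,\dots,t_d\in\fp$ giving a basis modulo torsion. We may alter them by elements of $\fp^2$.

No non-maximal prime containing $f$ contains $\fp$. By prime avoidance for cosets \cite[Exc.~16.8]{Ma}, we can therefore choose $t_j$ successively outside the non-maximal generic points of $V(f,t_1,\dots,t_{j-1})$ and of all the sets $Z\cap V(t_i:i\in I)$ with $I\subset\{1,\dots,j-1\}$. As $\dim Z\le d-1$, the tuple $t$ is then in general position.

\emph{Step 2: choice of $t'$.} The module $(\fp/(t))\otimes_R\sO_L$ has length $\delta$. So the zeroth Fitting ideal of $\fp/(t)$ contains an element $\epsilon$ with $v_P(\epsilon)=\delta$, and $\epsilon\fp\subset(t)$. Since $\delta<N+\delta$, we also have $v_Q(\epsilon)=\delta$. Hence
\[
\fp+(\epsilon f)=\ker(R\to\Lambda)=\fq+(\epsilon f).
\]
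Choose $a_i\in R$ such that $t'_i=t_i+\epsilon fa_i$ lies in $\fq$.

We claim that $\epsilon\fq\subset(t')$. Let the elements $z_j$ generate $\fp$, write $\epsilon z_j=\sum_ib_{ji}t_i$, and put $z'_j=z_j+f\sum_ib_{ji}a_i$. Then $\epsilon z'_j=\sum_ib_{ji}t'_i$, so $z'_j\in\fq$. The ideal $\fq'$ generated by the $z'_j$ satisfies $\fq'+(f)=\fp+(f)\supset\fq$. As $f\notin\fq$, this gives $\fq=\fq'+f\fq$. By Nakayama's lemma, $\fq=\fq'$, and the claim follows.

\emph{Step 3: the residual cycles agree.} Let $\fr\ne\fp,\fq$ be a prime with $\dim R/\fr=1$. Then $\epsilon$ lies in both $(t)R_\fr$ and $(t')R_\fr$. Since $t\equiv t'\bmod\epsilon$, these two ideals are equal. At $\fp$ and at $\fq$ the element $\epsilon$ is a unit, so $(t)=\fp$ and $(t')=\fq$ in both local rings. Therefore $[t]-[t']=[\fp]-[\fq]$, and Lemma~\ref{lem:ci} completes the proof.
\end{proof}

\section{Kato vs evaluation filtration}\label{sec:KEF}
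Proposition~\ref{prop:key} will give the inclusions in Theorem~\ref{thm:main}. In this section, we construct the points needed for the reverse inclusions and finish the proof.

\subsection{The top degree}
We use the following case of the Kato complex \cite[Prop.~1.7]{Ka86}. Let $S$ be a two-dimensional excellent regular local ring, whose residue field $E$ has characteristic $p$ and $p$-rank $j$. Then the composite of the residue maps
\begin{equation}\label{eq:complex}
H^{j+3}(\Frac S)\to\bigoplus_{\operatorname{ht}\fr=1}H^{j+2}(k(\fr))\to H^{j+1}(E)
\end{equation}
is zero. If $S/\fr$ is regular, the second map at $\fr$ is the residue map of that discrete valuation ring.

\begin{prop}\label{prop:test}
Assume that $q=c+2$ and $H^{c+1}(\F)[p]\ne0$. Let $\chi\in H^q(X)$ satisfy $\chi_i\notin\fil'_{n_i}$ for some $i$. Then there are transversal points $P,Q$ over $k$, congruent modulo $D$, such that $\ev_\chi(P)-\ev_\chi(Q)$ is ramified. If $\sX$ is smooth, their common specialization can be chosen separable over $\F$.
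\end{prop}
\begin{proof}
Let $n>n_i$ be the Swan conductor of $\chi_i$, and let $\rsw_n(\chi_i)=(\alpha,\beta)$. There are two cases.
\begin{itemize}
\item[(I)] $\beta\ne0$. Put $h=1$ and $\gamma=\beta$.
\item[(II)] $\beta=0$. Then $\alpha\ne0$ and $n\ge n_i+2$. Put $h=2$ and $\gamma=\alpha$.
\end{itemize}
Let $F$ be the function field of $Y_i$ and $d=\dim Y_i$. The field $F$ has $p$-rank $c+d$, and $\gamma$ is a nonzero form of degree $c+h$. So $d\ge h$.

\emph{Step 1: a slice on which $\gamma$ generates the top forms.} Choose $\tau_1,\dots,\tau_{d-h}\in F$ such that $\gamma\wedge d\tau_1\wedge\dots\wedge d\tau_{d-h}\ne0$. By adding $p$-th powers to them one at a time, we make them algebraically independent over $\F$.

Take $B$ as in Lemma~\ref{lem:spread}. Shrink it so that $\bar B$ is regular and contains the $\tau_j$, and so that the above form generates $\Omega^{c+d}_{\bar B}$. The map $\tau\colon\Spec\bar B\to\A^{d-h}_\F$ is dominant. So there is a closed point $x$ with $\tau_j(x)\in k(x)^p$ for all $j$. Indeed, if $\F$ is infinite, choose $x$ above a rational point whose coordinates are $p$-th powers. If $\F$ is finite, any closed point will do.

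If $\sX$ is smooth, take for the $\tau_j$ general $F^p$-linear combinations of a $p$-basis of $F$. Then the $d\tau_j$ are also independent in $\Omega^1_{F/\F}$. We may thus assume that $\tau$ is smooth, and choose $x$ separable over $\F$.

Subtracting $p$-th powers from the $\tau_j$ does not change their differentials, so we may assume that they vanish at $x$. They then form part of a regular system of parameters of $\bar B_x$. Let $R$ be the quotient of $B_x$ by lifts of the $\tau_j$. It is a regular local ring with parameters $\varpi,t_1,\dots,t_h$, and the restriction of $\gamma$ generates the top forms of $R/\varpi$. Thus this restriction is
\[
b\,\dlog y\wedge dt_1\wedge\dots\wedge dt_h,
\]
where $b$ is a unit and $y=(y_1,\dots,y_c)$ lifts a $p$-basis of $k(x)$.

By Lemma~\ref{lem:cor}(2), there is $a\in R^\times$ such that the class $\sigma=[\bar a\bar b\dlog\bar y]\in H^{c+1}(k(x))$ has nonzero corestriction to $\F$.

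Let $u=(u_1,\dots,u_h)$ be congruent to $t$ modulo $\varpi$. Then $R/(u)$ is a discrete valuation ring with uniformizer $\varpi$. It is quasi-finite, hence finite, over the henselian ring $\sO_k$, so it defines a transversal point $P_u$. The class $P_u^*\chi$ is tame because $q=c+2$. Let $\lambda(u)\in H^{c+1}(k(x))$ be its residue. By Lemma~\ref{lem:cor}(1),
\begin{equation}\label{eq:lambda}
\partial\ev_\chi(P_u)=\Cor_{k(x)/\F}\lambda(u).
\end{equation}

\emph{Step 2: case \textup{(I)}.} Put $t'_1=t_1+a\varpi^n$ and apply \eqref{eq:complex} on $R$ to $\{\chi,t'_1/t_1\}$. By \eqref{eq:spread}, its residue at $\varpi$ is $[ab\dlog y\wedge\dlog t_1]$, whose residue is $\sigma$. Its only other residues are at $t'_1$ and $t_1$. We get
\[
\lambda(t_1)-\lambda(t'_1)=\sigma.
\]
Since $n\ge n_i+1$, the two points are congruent modulo $D$. By \eqref{eq:lambda}, they have the required property.

\emph{Step 3: case \textup{(II)}.} Put $t'_1=t_1+a\varpi^{n-1}$, $t'_2=t_2+\varpi$ and $g_j=t'_j/t_j$. Consider $\omega=\{\chi,g_1,g_2\}$. By \eqref{eq:spread} and Lemma~\ref{lem:steinberg},
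\[
\partial_\varpi\omega=[ab\dlog y\wedge\dlog t_1\wedge\dlog t_2].
\]
Apply \eqref{eq:complex} on $R_{(\varpi,t_2)}$, whose residue field has $p$-rank $c+1$. As $g_1$ is a unit in this ring, we obtain
\[
\partial_\varpi\bigl(\{\chi,g_1\}|_{t'_2=0}\bigr)-\partial_\varpi\bigl(\{\chi,g_1\}|_{t_2=0}\bigr)+[ab\dlog y\wedge\dlog t_1]=0.
\]
For $u\in\{t_2,t'_2\}$, the complex \eqref{eq:complex} on $R/(u)$ gives
\[
\partial_{t_1}\partial_\varpi\bigl(\{\chi,g_1\}|_{u=0}\bigr)=\lambda(t_1,u)-\lambda(t'_1,u).
\]
Applying $\partial_{t_1}$ to the previous identity, we find
\[
\bigl(\lambda(t_1,t_2)-\lambda(t'_1,t_2)\bigr)-\bigl(\lambda(t_1,t'_2)-\lambda(t'_1,t'_2)\bigr)=\sigma.
\]
So one of the two differences has nonzero corestriction to $\F$. The corresponding points are congruent modulo $D$, because $n-1\ge n_i+1$. We conclude by \eqref{eq:lambda}.
\end{proof}

\subsection{Reduction to the top degree}
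\begin{lem}\label{lem:top}
Let $q\ge c+2$. There is an admissible extension $k'$ whose residue field $\F'$ has $p$-rank $q-2$ and satisfies $H^{q-1}(\F')[p]\ne0$. If $\chi_i\notin\fil'_{n_i}$, then the same holds along every component of the special fiber of $\sX\otimes\sO_{k'}$ above $Y_i$.
\end{lem}
\begin{proof}
Let $\sO_{k'}$ be the completed localization at $(\pi)$ of $\sO_k[T_1,\dots,T_{q-2-c},T^{1/p^\infty}]$. Let $y$ be a $p$-basis of $\F_1=\F(T_1,\dots,T_{q-2-c})$. It is also a $p$-basis of $\F'=\F_1(T^{1/p^\infty})$. Over each field $\F_1(T^{1/p^m})$, the class $[T\dlog y]$ equals $[T^{1/p^m}\dlog y]$, which is nonzero by \eqref{eq:T}. So it is nonzero over $\F'$.

Along a component above $Y_i$, the element $\varpi$ remains a uniformizer and the residue extension is separable. So the pull-back of differential forms is injective. The Swan conductor is therefore unchanged, and so is the vanishing or nonvanishing of $\beta$.
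\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Let $\chi\in\fil'_\n H^q(X)$, and let $P,Q$ be points over $k'$ that are congruent modulo $D$. Choose a connected affine neighborhood $\Spec B$ of their common specialization.

A group is not the union of two proper subgroups. So the ideal of $D$ contains an element $f$ with $v_P(f)=v_P(D)$ and $v_Q(f)=v_Q(D)$. By Lemma~\ref{lem:bounded}, $\chi$ is bounded by $f$ on $B\otimes\sO_{k'}$. Proposition~\ref{prop:key}, applied over $k'$, shows that $\ev_\chi(P)-\ev_\chi(Q)$ is unramified. This proves the inclusion.

If $q\ge c+2$, the reverse inclusion follows from Lemma~\ref{lem:top} and Proposition~\ref{prop:test}.

(2) The projection formula gives $\ev_{\{\chi,\pi\}}(P)=\{\ev_\chi(P),\pi\}$. By \eqref{eq:zero}, we have $\chi\in\Ev_\n$ if and only if both $\chi$ and $\{\chi,\pi\}$ lie in $\Ev'_\n$. By Lemma~\ref{lem:prime}(2), $\chi$ lies in the left side of (2) if and only if both $\chi$ and $\{\chi,\pi\}$ lie in $\fil'_\n$. So (2) follows from (1) in degrees $q$ and $q+1$.

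(3) By \eqref{eq:rsw}, cup product with $x_1,\dots,x_s$ multiplies both components of $\rsw_n$ by $\pm\dlog x_1\wedge\dots\wedge\dlog x_s$. This operation is injective on forms coming from $Y_i$. It therefore preserves membership and non-membership in $\fil_{n_i}$ and in $\fil'_{n_i}$. Now apply (1) and (2) to $\sX\times\G_m^s$ in degree $c+2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:higher}]
Theorem~\ref{thm:main}(1) gives $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)$ is trivial. Since $H^{c+1}(\F)[p]\cong\Z/p$, Proposition~\ref{prop:test} gives $(3)\Rightarrow(1)$.
\end{proof}

\subsection{Optimality}
\begin{exm}\label{ex:range}
Let $1\le q\le c+1$. Take a character $\psi$ of $k$ with Swan conductor one, for instance that of the cyclic extension defined by $z^p-z=\pi^{-1}$. By Lemma~\ref{lem:prime}(1), the second component of $\rsw_1(\psi)$ is nonzero. If the units $y_1,\dots,y_{q-1}$ have $p$-independent reductions, then $\chi=\{\psi,y_1,\dots,y_{q-1}\}$ also has Swan conductor one.

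Regard $\chi$ as a class on the generic fiber of $\sX=\A^1_{\sO_k}$. It does not lie in $\fil'_0=\fil_0$. On the other hand, $\ev_\chi(P)=[L:k']\chi$, and points that are congruent modulo $Y$ have the same degree. So $\chi\in\Ev_0\subset\Ev'_0$. Both equalities of Theorem~\ref{thm:main} therefore fail for every $q\le c+1$.
\end{exm}

\begin{exm}\label{ex:defect}
Let $m\ge1$ and $\sX=\Spec\sO_k[x_1,x_2]/(x_1x_2-\pi^{2m})$. Take $\psi\in H^{q-1}(k)$ with Swan conductor $n\ge1$ and $\rsw_n(\psi)=(\alpha,\beta)$, where $\beta\ne0$. The special fiber of $\sX$ is reduced, so $\chi=\{\psi,x_1\}$ lies in $\fil_n$ along both of its components.

For $D=(n+1)Y$ and $P=(\pi^m,\pi^m)$, we have $v_P(D)=n+1$ and $\delta(P)=m$. Over $k_{(1)}$, put $u=1+\pi^nT$ and $Q=(u\pi^m,u^{-1}\pi^m)$. Then $P$ and $Q$ agree modulo $\pi^{n+m}$, but $Q^*\chi-P^*\chi=\{\psi,u\}$ has residue $[T\beta]\ne0$. So the length $v_P(D)+\delta(P)$ cannot be lowered by one.
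\end{exm}

\section{Relation with the Bright--Newton filtration}\label{sec:BN}
In this section, we remove the corestriction. The tool is that a ramified class keeps a ramified corestriction after multiplication by suitable units. The second half of the following proof is the classical device of Bass and Tate for defining norms (see \cite[Ch.~7]{GS}).

\begin{lem}\label{lem:detect}
Let $L/k$ be finite and let $\psi\in H^q(L)$ be ramified. Then there are $j\ge0$ and units $u_1,\dots,u_s$ of $L_{(j)}=L\otimes_kk_{(j)}$ such that $\Cor_{L_{(j)}/k_{(j)}}\{\psi,u_1,\dots,u_s\}$ is ramified.
\end{lem}
\begin{proof}
Suppose that $\psi$ has Swan conductor $n\ge1$, with $\rsw_n(\psi)=(\alpha,\beta)$ for a uniformizer $\varpi$ of $L$. If $\beta\ne0$, then $\{\psi,1+\varpi^nT\}$ is tame with residue $[T\beta]$. If $\beta=0$, then $n\ge2$ by Lemma~\ref{lem:prime}(1), and $\{\psi,1+\varpi^{n-1}T,1+\varpi\}$ is tame with residue $[T\alpha]$ by Lemma~\ref{lem:steinberg}. These residues are nonzero by \eqref{eq:T}. So we may assume that $\psi$ is tame, with residue $\lambda\ne0$.

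Let $E=\F(y_1,\dots,y_s)$ be the residue field of $L$, and let $u_l$ be a lift of $T_l-y_l$. By Lemma~\ref{lem:cor}(1), it suffices to show that
\[
\Cor_{E(T_1,\dots,T_s)/\F(T_1,\dots,T_s)}\{\lambda,T_1-y_1,\dots,T_s-y_s\}\ne0.
\]
By induction and transitivity, it is enough to treat a simple extension $E=\F(y)$. In that case, Lemma~\ref{lem:cor}(1) shows that $\Cor\{\lambda,T-y\}$ has residue $\lambda$ at the place of $\F(T)$ given by the minimal polynomial of $y$.
\end{proof}

\begin{prop}\label{prop:same}
Let $B$, $f$ and $\chi$ be as in Proposition~\ref{prop:key}. Let $P,Q\colon B\to\sO_L$ be points over $k$ with $v_P(f)=v_Q(f)=N<\infty$, and put $\delta=\delta(P)$ and $\psi=P^*\chi-Q^*\chi$. If $P$ and $Q$ agree modulo $\fm_L^{N+\delta}$, then $\psi$ is unramified. If they agree modulo $\fm_L^{N+\delta+1}$, then $\psi=0$.
\end{prop}
\begin{proof}
Suppose that $\psi$ is ramified, and choose $j$ and $u=(u_1,\dots,u_s)$ as in Lemma~\ref{lem:detect}. By Lemma~\ref{lem:bounded}(2), the class $\chi'=\{\chi,x_1,\dots,x_s\}$ is bounded by $f$ on $B\otimes\sO_{k_{(j)}}[x_1^{\pm1},\dots,x_s^{\pm1}]$. The points $(P,u)$ and $(Q,u)$ over $k_{(j)}$ satisfy the hypotheses of Proposition~\ref{prop:key}, with the same $N$ and $\delta$. So
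\[
\ev_{\chi'}(P,u)-\ev_{\chi'}(Q,u)=\Cor\{\psi,u_1,\dots,u_s\}
\]
is unramified. This contradiction proves the first claim.

For the second claim, let $\varpi$ be a uniformizer of $L$. By Lemma~\ref{lem:bounded}(3), the class $\{\chi,s\}$ is bounded by $fs$ on $B[s]$. The element $fs$ has valuation $N+1$ at the points $(P,\varpi)$ and $(Q,\varpi)$, and the defect is still $\delta$. By the first claim, $\{\psi,\varpi\}$ is unramified. Hence $\psi=0$ by \eqref{eq:zero}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:same}]
Choose $B$ and $f$ as in the proof of Theorem~\ref{thm:main}(1), and apply Proposition~\ref{prop:same} over the given admissible extension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Two points of $\sX(\sO_{k'})$ with the same reduction modulo $\pi^{n+1}$ are congruent modulo $D$. So both `only if' statements follow from Theorem~\ref{thm:main}.

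Suppose that $\chi\notin\fil'_\n H^q(X)$. Lemma~\ref{lem:top} and Proposition~\ref{prop:test} give transversal points $P,Q$ over an admissible $k'$, congruent modulo $\pi^{n+1}$, such that $\ev_\chi(P)-\ev_\chi(Q)$ is ramified. Their common specialization $x$ is separable over the residue field of $k'$.

Both points are therefore defined over the unramified extension $L/k'$ with residue field $k(x)$, which is admissible over $k$. The isomorphism of their truncations is an $\sO_{k'}$-automorphism of $\sO_L/\pi^{n+1}$ inducing the identity on $k(x)$, so it is the identity. Thus $P$ and $Q$ have the same image in $\sX(\sO_L/\pi^{n+1})$. By Lemma~\ref{lem:cor}(1), the class $P^*\chi-Q^*\chi$ is ramified. This proves the statement for $\fil'_\n$.

Finally, suppose that $P^*\chi$ always depends only on $P$ modulo $\pi^{n+1}$. Then the same is true for $\{\chi,\pi\}$. By what we have just shown, both classes lie in $\fil'_\n$. Since all $e_i$ equal one, Lemma~\ref{lem:prime}(2) gives $\chi\in\fil_\n H^q(X)$.
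\end{proof}

\end{document}
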